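\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{proposition}[definition]{Proposition:}
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{corollary}[definition]{Corollary:}

\newenvironment{proof}{{\bf Proof:}}{\qquad\hspace*{\fill}$\Box$}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rma}{\mathbf{a}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\MC}{\mathcal{M}}
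\newcommand{\UC}{\mathcal{U}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Triangular frames and partial hyperbolicity of chain control sets on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Silva and Kawan showed that a chain control set of a right-invariant system on a flag manifold is partially hyperbolic, with its natural splitting, exactly when the center Morse spectrum is disjoint from the stable and unstable ones. We give a short proof, based on a compact family of frames in which the derivative of the system is triangular. The same idea yields their formula for the Lyapunov exponents.
\end{abstract}

\section{Introduction}

In this paper, we give short proofs of the two main results of Da Silva and Kawan \cite{DK} on right-invariant control systems on the flag manifolds of a semisimple Lie group. Over each chain control set of such a system, the tangent bundle splits into a stable, a center and an unstable subbundle \cite{DK0}. The set is partially hyperbolic if all growth rates in the center lie strictly between the stable and the unstable ones. By \cite[Thm.~5.1]{DK}, this can be decided by evaluating certain roots on a compact convex set $\Lambda$, the Morse spectrum of the Iwasawa cocycle. Similarly, by \cite[Thm.~4.2]{DK}, the Lyapunov exponents of the system are values of roots on the vector-valued Lyapunov exponents of that cocycle.

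In \cite{DK}, the first of these results is derived from the second. The argument uses the multiplicative ergodic theorem, regular sequences in the symmetric space, Lyapunov norms, a comparison of the Oseledets and Morse decompositions, and a variational principle for subadditive cocycles. We replace all of this by one observation: after a bounded change of frames, the derivative on each of the three subbundles is upper triangular, and the logarithms of its diagonal entries are roots evaluated on the Iwasawa cocycle. A rescaling of the basis then shows that the entries above the diagonal do not affect the uniform growth rates. Apart from standard structure theory, the proof quotes only the description of the Morse sets and of $\Lambda$ by Braga Barros and San Martin \cite{BSM} and San Martin and Seco \cite{SMS}, stated as Theorem \ref{thm_known}. That description is also the starting point of \cite{DK}, and it makes no assertion about derivatives.

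Several ingredients have a history. Our frames are an explicit version of the block reduction of \cite{SMS}. Triangularization of linear systems goes back to Perron, and Johnson, Palmer and Sell \cite{JPS} used it to study the spectra of skew-product flows. The two matrix lemmas in the appendix are classical, the second being Lyapunov's theorem on triangular systems (see \cite{BP}); we include their proofs. Lemma \ref{lem_support} is a form of the identification of the Morse spectrum with Gr\"une's uniform exponential spectrum \cite{Gru}. Growth rates of derivatives on flag manifolds were studied for flows of translations by Patr\~ao \cite{Pat} and Patr\~ao and Seco \cite{PS}, and for the flag bundle attached to an ergodic measure by Alves and San Martin \cite[Sec.~7]{ASM1}. What is new here is the combination of the block reduction with triangularization, which gives the criterion of \cite{DK} directly.

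Section \ref{sec_ctrl} fixes the control-theoretic terminology, and Section \ref{sec_inv} constructs the frames. In Section \ref{sec_le}, we compute the Lyapunov exponents and the extremal growth rates on the three subbundles. The characterization of partial hyperbolicity follows in Section \ref{sec_ph} and is illustrated in Section \ref{sec_ex}. It does not depend on Subsection \ref{subsec_reg} or on Lemma \ref{lem_lyap}, which serve only the result on Lyapunov exponents.

{\bf Notation:} For a linear map $B$, we write $\|B\|=\max_{|v|=1}|Bv|$ and $m(B)=\min_{|v|=1}|Bv|$. The derivative at $x$ of the map induced by a group element $g$ is $(\rmd g)_x$. The index $i$ runs through the signs $-,0,+$.

\section{Control systems}\label{sec_ctrl}

Consider a control-affine system
\begin{equation*}
  \dot x(t)=f_0(x(t))+\sum_{j=1}^l u_j(t)f_j(x(t)),\quad u\in\UC,
\end{equation*}
with smooth vector fields on a compact Riemannian manifold $M$. Here $\UC$ consists of the measurable functions on $\R$ with values in a compact convex neighborhood of $0\in\R^l$. In the weak$^*$-topology, $\UC$ is compact and metrizable, and the shift $\theta_tu=u(\cdot+t)$ is a chain transitive flow on it. If $\varphi_{t,u}:M\to M$ is the time-$t$ map for the control $u$, then $\phi_t(u,x)=(\theta_tu,\varphi_{t,u}(x))$ is a continuous flow on $\UC\times M$, the \emph{control flow}.

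An \emph{$(\ep,T)$-chain} consists of points $\xi_0,\ldots,\xi_n$ and times $t_0,\ldots,t_{n-1}\geq T$ with $d(\phi_{t_j}(\xi_j),\xi_{j+1})<\ep$. The \emph{chain control sets} are the projections $E\subset M$ of the maximal chain transitive sets $\MC$ of $\phi$. One recovers $\MC$ as the set of all $(u,x)$ whose full trajectory stays in $E$. For these facts, see \cite[Ch.~4]{CK}.

\begin{definition}\label{def_ph}
Let $T_xM=\EC^-(u,x)\oplus\EC^0(u,x)\oplus\EC^+(u,x)$, $(u,x)\in\MC$, be a continuous splitting, invariant under $\rmd\varphi_{t,u}$, with $\EC^-\oplus\EC^+\neq0$. Then $E$ is \emph{partially hyperbolic} with this splitting if there are constants $C>0$, $\lambda<0<\mu$ and $\lambda<\lambda'\leq\mu'<\mu$ such that, for all $t\geq0$ and $(u,x)\in\MC$,
\begin{equation}\label{eq_ph}
\begin{aligned}
  |(\rmd\varphi_{t,u})_xv|&\leq C\rme^{\lambda t}|v| &&\mbox{for } v\in\EC^-(u,x),\\
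  C^{-1}\rme^{\lambda't}|v|\leq|(\rmd\varphi_{t,u})_xv|&\leq C\rme^{\mu't}|v| &&\mbox{for } v\in\EC^0(u,x),\\
  |(\rmd\varphi_{t,u})_xv|&\geq C^{-1}\rme^{\mu t}|v| &&\mbox{for } v\in\EC^+(u,x).
\end{aligned}
\end{equation}
\end{definition}

\section{Invariant control systems}\label{sec_inv}

\subsection{Semisimple theory}

We use \cite{Kna} as a reference. Let $G$ be a connected noncompact semisimple Lie group with finite center, Lie algebra $\fg$ and Iwasawa decomposition $G=KAN$. Let $\fa$ be the Lie algebra of $A$, $\fa^+$ the positive chamber and $\WC$ the Weyl group. The sets of all, positive, negative and simple roots are $\Pi$, $\Pi^+$, $\Pi^-$ and $\Sigma$. The root spaces are $\fg_\alpha$, and $\fg_0$ is the centralizer of $\fa$.

For $H\in\cl\fa^+$, let $Z_H$ and $\WC_H$ be the stabilizers of $H$ in $G$ and $\WC$. For $X\in\Ad(G)H$, let $\fn^i_X$ be the sum of the eigenspaces of $\ad(X)$ whose eigenvalues have sign $i$. Put
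\begin{equation*}
  N_H^+=\exp\fn_H^+,\qquad N(H)=\exp\sum_{\alpha\in\Pi^+,\ \alpha(H)=0}\fg_\alpha .
\end{equation*}
Then $AN(H)\subset Z_H$. The group $N$ is the semidirect product $N_H^+N(H)$, and $A$ normalizes $N_H^+$. Hence, by the Iwasawa decomposition, multiplication
\begin{equation}\label{eq_fact}
  K\times N_H^+\times AN(H)\longrightarrow G \quad\mbox{is a homeomorphism.}
\end{equation}

Fix $\Theta\subset\Sigma$, and choose $H_\Theta\in\cl\fa^+$ so that the simple roots vanishing on it are exactly those in $\Theta$. The roots vanishing on $H_\Theta$ form the set $\langle\Theta\rangle$. The flag manifold $\F_\Theta=G/P_\Theta$ has origin $b_\Theta$, and we equip it with any Riemannian metric. For $\Theta=\emptyset$, we write $\F$ and $b_0$. The natural projection is $\pi_\Theta:\F\to\F_\Theta$.

For $w\in\WC$, the isotropy algebra at $x_w:=wb_\Theta$ is the sum of $\fg_0$ and the $\fg_\alpha$ with $\alpha(wH_\Theta)\geq0$. The remaining roots form the set
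\begin{equation*}
  \Pi_{\Theta,w}:=w\bigl(\Pi^-\setminus\langle\Theta\rangle\bigr).
\end{equation*}
The tangent space at $x_w$ is the quotient of $\fg$ by the isotropy algebra. It therefore has a basis $e_1,\ldots,e_d$ of classes of root vectors, belonging to roots $\alpha_1,\ldots,\alpha_d$ which run through $\Pi_{\Theta,w}$ with multiplicities. We order the basis so that the heights of the $\alpha_j$ are nonincreasing. If $p\in G$ fixes $x_w$, we write $\rho(p):=(\rmd p)_{x_w}$.

\begin{lemma}\label{lem_rho}
If $Y\in\fa$ and $n\in N$ fixes $x_w$, then $\rho(\rme^Yn)$ is upper triangular with diagonal entries $\rme^{\alpha_j(Y)}$.
\end{lemma}

\begin{proof}
The map $\rho(p)$ is induced by $\Ad(p)$ on the quotient. On $\fg_\alpha$, the map $\Ad(\rme^Y)$ is multiplication by $\rme^{\alpha(Y)}$. The map $\Ad(n)-\mathrm{id}$ sends $\fg_\alpha$ into the sum of the $\fg_\beta$, $\beta\in\Pi\cup\{0\}$, of strictly greater height.
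\end{proof}

\subsection{Morse sets and $\fa$-Lyapunov exponents}

Consider a control-affine system on $G$ with right-invariant vector fields, and let $g_{t,u}$ be its solution starting at the identity. It is continuous in $(t,u)$ and satisfies $g_{t+s,u}=g_{s,\theta_tu}\,g_{t,u}$. The induced system on $\F_\Theta$ is given by $\varphi_{t,u}(x)=g_{t,u}x$.

For $\xi=(u,kb_0)\in\UC\times\F$ with $k\in K$, define $\rma(t,\xi)\in\fa$ by
\begin{equation*}
  g_{t,u}k\in K\rme^{\rma(t,\xi)}N .
\end{equation*}
This is the Iwasawa cocycle, a continuous additive cocycle over the control flow. When it exists, $\lambda(\xi):=\lim_{t\to+\infty}\frac1t\rma(t,\xi)$ is the \emph{$\fa$-Lyapunov exponent} of $\xi$.

The exponent of a chain is $\sum_j\rma(t_j,\xi_j)/\sum_jt_j$. The \emph{Morse spectrum} of a maximal chain transitive set is the intersection, over all $\ep,T>0$, of the closures of the sets of exponents of $(\ep,T)$-chains that begin and end in it. Restricting to integer times gives the same spectrum \cite[Thm.~3.2]{SMS}.

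In the next theorem, part (i) is \cite[Thm.~9.11]{BSM} in the form of \cite[Thm.~5.2, Prop.~5.4]{SMS}. Part (ii) is contained in \cite[Thm.~3.2]{SMS}, and part (iii) is \cite[Thm.~8.3, Cor.~7.4]{SMS}.

\begin{theorem}\label{thm_known}
There are $H\in\cl\fa^+$ and a continuous map $\sfh:\UC\to\Ad(G)H$ with $\sfh(\theta_tu)=\Ad(g_{t,u})\sfh(u)$ such that the following statements hold.
\begin{enumerate}
\item[(i)] Put $Q:=\{(u,q)\in\UC\times G:\Ad(q)H=\sfh(u)\}$. For every $\Theta$, the maximal chain transitive sets in $\UC\times\F_\Theta$ are
\begin{equation*}
  \MC_\Theta(w)=\{(u,qx_w):(u,q)\in Q\},\quad w\in\WC .
\end{equation*}
\item[(ii)] The Morse spectrum $\Lambda\subset\fa$ of $\MC^+:=\MC_\emptyset(1)$ is nonempty and compact. It is the closed convex hull of the $\fa$-Lyapunov exponents of points of $\MC^+$.
\item[(iii)] $\Lambda$ is $\WC_H$-invariant, and every root $\alpha$ with $\alpha(H)>0$ is strictly positive on $\Lambda$.
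\end{enumerate}
\end{theorem}

From now on, $H$ denotes this element. The chain control set obtained by projecting $\MC_\Theta(w)$ is $E_\Theta(w)$. For $(u,x)\in\MC_\Theta(w)$, let
\begin{equation*}
  \EC^i_{\Theta,w}(u,x):=\fn^i_{\sfh(u)}\cdot x\subset T_x\F_\Theta
\end{equation*}
be the space of values at $x$ of the vector fields induced by $\fn^i_{\sfh(u)}$. Following \cite{DK}, we attach to this space the set of roots and the \emph{Morse spectrum}
\begin{equation*}
  \Pi^i_{\Theta,w}:=\{\alpha\in\Pi_{\Theta,w}:\alpha(H)\mbox{ has sign }i\},\qquad
  \Lambda^i_{\Theta,w}:=\bigcup_{\alpha\in\Pi^i_{\Theta,w}}\alpha(\Lambda).
\end{equation*}
In \cite{DK}, the last set is denoted by $\Lambda^i_{\mathrm{Mo}}(\MC_\Theta(w))$.

\subsection{Triangular frames}

We first choose a convenient representative $w$.

\begin{lemma}\label{lem_coset}
The set $\MC_\Theta(w)$, the spaces $\EC^i_{\Theta,w}$ and the spectra $\Lambda^i_{\Theta,w}$ depend only on the coset $\WC_Hw$. Every coset has a representative $w$ such that $AN(H)$ fixes $x_w$.
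\end{lemma}

\begin{proof}
Let $s\in\WC_H$. It has a representative in $Z_H$, and $Q$ is invariant under right multiplication by $Z_H$. Thus $\MC_\Theta(sw)=\MC_\Theta(w)$, and the spaces $\EC^i_{\Theta,w}$ are unchanged as well. Moreover, $\Pi^i_{\Theta,sw}=s\Pi^i_{\Theta,w}$, and $(s\alpha)(\Lambda)=\alpha(\Lambda)$ by Theorem \ref{thm_known}(iii).

Since $\WC_H$ is the Weyl group of the root system $\{\alpha:\alpha(H)=0\}$, we can choose $s$ so that $\alpha(swH_\Theta)\geq0$ for all positive roots $\alpha$ of this system. Then the isotropy algebra at $x_{sw}$ contains the Lie algebra of the connected group $AN(H)$.
\end{proof}

\medskip
Fix such a representative, and let $V^i\subset T_{x_w}\F_\Theta$ be spanned by the $e_j$ with $\alpha_j\in\Pi^i_{\Theta,w}$. Since $V^i=\fn_H^i\cdot x_w$, this space is invariant under $\rho(AN(H))$. Our set of frames is
\begin{equation*}
  R:=\{(u,q)\in Q: q\in KN_H^+\}.
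\end{equation*}

\begin{proposition}\label{prop_frames}
Write $r=(u,q)$ for the points of $R$.
\begin{enumerate}
\item[(i)] $R$ is compact, and the maps $\xi(r):=(u,qb_0)$ and $\eta(r):=(u,qx_w)$ send it onto $\MC^+$ and $\MC_\Theta(w)$, respectively.
\item[(ii)] There are a continuous flow $r\mapsto r_t=(\theta_tu,q_t)$ on $R$ and a continuous cocycle $p$ over it such that
\begin{equation}\label{eq_cocycle}
  g_{t,u}\,q=q_t\,p(t,r),\qquad p(t,r)\in\rme^{\rma(t,\xi(r))}N(H).
\end{equation}
\item[(iii)] We have $\EC^i_{\Theta,w}(\eta(r))=(\rmd q)_{x_w}V^i$ and
\begin{equation}\label{eq_deriv}
  (\rmd\varphi_{t,u})_{qx_w}\circ(\rmd q)_{x_w}=(\rmd q_t)_{x_w}\circ\rho(p(t,r)).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq_fact} and $AN(H)\subset Z_H$, we have $Q=R\cdot AN(H)$. Since $AN(H)$ fixes both $b_0$ and $x_w$, surjectivity follows from Theorem \ref{thm_known}(i).

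For compactness, let $(u,k\rme^X)\in R$ with $k\in K$ and $X\in\fn_H^+$. Then $\Ad(\rme^X)H=\Ad(k^{-1})\sfh(u)$ lies in a fixed bounded set. Write $X=\sum_{c>0}X_c$ with $[H,X_c]=cX_c$. The component of $\Ad(\rme^X)H$ in the $c$-eigenspace is $-cX_c$ plus a polynomial in the $X_{c'}$ with $c'<c$. By induction on $c$, all $X_c$ are bounded. As $R$ is closed in $\UC\times KN_H^+$, it is compact.

(ii) Use \eqref{eq_fact} to write $g_{t,u}q=q_tp(t,r)$ with $q_t\in KN_H^+$ and $p(t,r)\in AN(H)$. Both factors are continuous in $(t,r)$, and
\begin{equation*}
  \Ad(q_t)H=\Ad(g_{t,u}q)H=\Ad(g_{t,u})\sfh(u)=\sfh(\theta_tu),
\end{equation*}
so $r_t\in R$. Uniqueness of the factorization gives $(r_t)_s=r_{t+s}$ and $p(t+s,r)=p(s,r_t)p(t,r)$.

Now write $q=kn_1$, $q_t=k'n_2$ and $p(t,r)=\rme^Yn$ with $k,k'\in K$, $Y\in\fa$ and $n_1,n_2,n\in N$. Then $\xi(r)=(u,kb_0)$ and
\begin{equation*}
  g_{t,u}k=k'n_2\rme^Ynn_1^{-1}\in K\rme^YN .
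\end{equation*}
Hence $Y=\rma(t,\xi(r))$.

(iii) The first identity follows from $\fn^i_{\sfh(u)}=\Ad(q)\fn^i_H$. The second is the chain rule applied to \eqref{eq_cocycle} at the point $x_w$, which $p(t,r)$ fixes.
\end{proof}

\medskip
Since $\eta$ is a quotient map and $T_{x_w}\F_\Theta=V^-\oplus V^0\oplus V^+$, the proposition also shows that
\begin{equation}\label{eq_split}
  T_x\F_\Theta=\EC^-_{\Theta,w}(u,x)\oplus\EC^0_{\Theta,w}(u,x)\oplus\EC^+_{\Theta,w}(u,x)
\end{equation}
is a continuous invariant splitting over $\MC_\Theta(w)$, as was first proved in \cite{DK0}. The bundle $\EC^i_{\Theta,w}$ is zero exactly when $\Lambda^i_{\Theta,w}$ is empty.

\section{Lyapunov exponents}\label{sec_le}

\subsection{Regular Lyapunov exponents}\label{subsec_reg}

To treat the whole tangent space, frames from $K$ are sufficient.

\begin{theorem}\label{thm_lyap}
Let $\xi=(u,b)\in\UC\times\F$ be a point at which $\lambda(\xi)$ exists, and put $x=\pi_\Theta(b)$. Then $\lim_{t\to+\infty}\frac1t\log|(\rmd\varphi_{t,u})_xv|$ exists for every nonzero $v\in T_x\F_\Theta$. The set of these limits is
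\begin{equation*}
  \{\alpha(\lambda(\xi)):\alpha\in\Pi^-\setminus\langle\Theta\rangle\}.
\end{equation*}
\end{theorem}

\begin{proof}
Write $b=kb_0$ and $g_{t,u}k=k_tp_t$ with $k,k_t\in K$ and $p_t\in\rme^{\rma(t,\xi)}N$. The group $AN$ fixes $b_\Theta$, so with $\rho$ taken for $w=1$,
\begin{equation*}
  (\rmd\varphi_{t,u})_x\circ(\rmd k)_{b_\Theta}=(\rmd k_t)_{b_\Theta}\circ\rho(p_t).
\end{equation*}
As $K$ and $\UC$ are compact, it suffices to find the exponents of $\rho(p_n)$ along the positive integers. The elements $p_{n+1}p_n^{-1}=k_{n+1}^{-1}g_{1,\theta_nu}k_n$ lie in a compact subset of $AN$. By Lemma \ref{lem_rho}, the matrices $B_n=\rho(p_{n+1}p_n^{-1})$ are therefore bounded and upper triangular, and $B_{n-1}\cdots B_0=\rho(p_n)$ has diagonal entries $\rme^{\alpha_j(\rma(n,\xi))}$. Now apply Lemma \ref{lem_lyap}.
\end{proof}

\medskip
The statement in \cite[Thm.~4.2]{DK} concerns a $\theta_1$-invariant probability measure $\nu$ on $\UC$. The multiplicative ergodic theorem of \cite{ASM} provides a set $\Omega$ of full measure and a polar exponent $\lambda^+(u)\in\cl\fa^+$ for $u\in\Omega$. The set $\st^\nu_\Theta(w)$ consists of the points $(u,\pi_\Theta(b))$ with $u\in\Omega$ and $\lambda(u,b)=w^{-1}\lambda^+(u)$. Since $\alpha(w^{-1}Y)=(w\alpha)(Y)$, that statement is a special case of Theorem \ref{thm_lyap}:

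\begin{corollary}
For $w\in\WC$ and $(u,x)\in\st^\nu_\Theta(w)$, the Lyapunov exponents of the system at $(u,x)$ are the numbers $\alpha(\lambda^+(u))$ with $\alpha\in w(\Pi^-\setminus\langle\Theta\rangle)$.
\end{corollary}

\subsection{Stable, center and unstable growth rates}

The uniform growth of the diagonal entries is described by $\Lambda$.

\begin{lemma}\label{lem_support}
For every linear functional $\alpha$ on $\fa$,
\begin{equation*}
  \lim_{t\to+\infty}\frac1t\max_{\xi\in\MC^+}\alpha(\rma(t,\xi))=\max\alpha(\Lambda).
\end{equation*}
\end{lemma}

\begin{proof}
The lower limit is at least $\alpha(\lambda(\xi))$ for every $\xi\in\MC^+$ at which $\lambda(\xi)$ exists. By Theorem \ref{thm_known}(ii), it is at least $\max\alpha(\Lambda)$.

Choose $t_n\to+\infty$ and $\xi_n\in\MC^+$ realizing the upper limit. By additivity and compactness, the vectors $\rma(t_n,\xi_n)/t_n$ are bounded. They are the exponents of the one-step chains from $\xi_n$ to $\phi_{t_n}(\xi_n)$, so their limit points belong to $\Lambda$. Hence the upper limit is at most $\max\alpha(\Lambda)$.
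\end{proof}

\begin{theorem}\label{thm_growth}
Suppose that $\EC^i_{\Theta,w}\neq0$, and let $D^i_t(u,x)$ be the restriction of $(\rmd\varphi_{t,u})_x$ to $\EC^i_{\Theta,w}(u,x)$. Then
\begin{align*}
  \lim_{t\to+\infty}\frac1t\max_{(u,x)\in\MC_\Theta(w)}\log\|D^i_t(u,x)\|&=\max\Lambda^i_{\Theta,w},\\
  \lim_{t\to+\infty}\frac1t\min_{(u,x)\in\MC_\Theta(w)}\log m(D^i_t(u,x))&=\min\Lambda^i_{\Theta,w}.
\end{align*}
\end{theorem}

\begin{proof}
Choose $w$ as in Lemma \ref{lem_coset}, and put $B(t,r):=\rho(p(t,r))_{|V^i}$. Since $R$ is compact, the maps $(\rmd q)_{x_w}$ and their inverses are uniformly bounded for $(u,q)\in R$. By \eqref{eq_deriv}, the norm and the conorm of $D^i_t(\eta(r))$ thus agree with those of $B(t,r)$ up to a factor bounded independently of $t$ and $r$. As $\eta$ is onto, we may compute both limits for the cocycle $B$ over $R$.

By \eqref{eq_cocycle} and Lemma \ref{lem_rho}, $B(t,r)$ is upper triangular with diagonal entries $\rme^{\alpha(\rma(t,\xi(r)))}$, $\alpha\in\Pi^i_{\Theta,w}$. Since $\xi(R)=\MC^+$, Lemma \ref{lem_support}, applied to $\alpha$ and $-\alpha$, shows that the maximal and minimal growth rates of such an entry are $\max\alpha(\Lambda)$ and $\min\alpha(\Lambda)$. Lemma \ref{lem_uniform} completes the proof.
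\end{proof}

\section{Partial hyperbolicity}\label{sec_ph}

The equivalence of (1) and (2) below is \cite[Thm.~5.1]{DK}.

\begin{theorem}\label{thm_main}
Let $E_\Theta(w)$ be a chain control set with $\dim\EC^-_{\Theta,w}+\dim\EC^+_{\Theta,w}\geq1$. Put $\gamma:=\max\Lambda^0_{\Theta,w}$, or $\gamma:=0$ if $\Lambda^0_{\Theta,w}$ is empty. The following statements are equivalent.
\begin{enumerate}
\item[(1)] $E_\Theta(w)$ is partially hyperbolic with the splitting \eqref{eq_split}.
\item[(2)] $\Lambda^0_{\Theta,w}$ meets neither $\Lambda^-_{\Theta,w}$ nor $\Lambda^+_{\Theta,w}$.
\item[(3)] $|y|>\gamma$ for all $y\in\Lambda^-_{\Theta,w}\cup\Lambda^+_{\Theta,w}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We omit the subscripts $\Theta,w$ from the spectra.

(1) $\Rightarrow$ (2): By \eqref{eq_ph} and Theorem \ref{thm_growth}, the sets $\Lambda^-$, $\Lambda^0$ and $\Lambda^+$ lie in the disjoint intervals $(-\infty,\lambda]$, $[\lambda',\mu']$ and $[\mu,\infty)$, respectively.

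(2) $\Rightarrow$ (3): We use Theorem \ref{thm_known}(ii) and (iii). They show that $\Lambda^-\subset(-\infty,0)$ and $\Lambda^+\subset(0,\infty)$ are compact. If a root $\alpha$ vanishes on $H$, then the reflection in $\ker\alpha$ belongs to $\WC_H$ and preserves the convex set $\Lambda$. So $\alpha(\Lambda)$ is a compact interval symmetric about $0$. Consequently, $\Lambda^0$ is either empty or equal to $[-\gamma,\gamma]$, and (3) follows in both cases.

(3) $\Rightarrow$ (1): As just seen, $\Lambda^0\subset[-\gamma,\gamma]$. By compactness, there is $\delta>0$ with $|y|>\gamma+2\delta$ on $\Lambda^-\cup\Lambda^+$. Put
\begin{equation*}
  \mu=-\lambda=\gamma+2\delta,\qquad \mu'=-\lambda'=\gamma+\delta .
\end{equation*}
By Theorem \ref{thm_growth}, there is $t_0$ such that \eqref{eq_ph} holds with $C=1$ for all $t\geq t_0$; on a zero bundle there is nothing to check. On the compact set $[0,t_0]\times\MC_\Theta(w)$, the derivative and its inverse are bounded. A larger $C$ therefore works for all $t\geq0$.
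\end{proof}

\section{An example}\label{sec_ex}

Let $G=\mathrm{Sl}(3,\R)$, with drift $X_0=\diag(1,1,-2)$, control vector field $X_1=\diag(1,-1,0)$ and control range $[-c,c]$, where $0<c<3$. The plane $L=\R^2\times\{0\}$ uniformly dominates the third axis, and the control $u=0$ fixes every line in $L$. We may therefore take $H=X_0$ and $\sfh\equiv X_0$.

Over the flags whose plane is $L$, we have $\rma(t,\xi)=tX_0+\sigma X_1$ with $|\sigma|\leq ct$ for $t\geq0$. Constant controls attain these bounds at $b_0$, so $\Lambda=X_0+[-c,c]X_1$.

On the projective plane, the lines in $L$ form a chain control set. Its center root is $a_2-a_1$ and its stable root is $a_3-a_1$, where $a_1,a_2,a_3$ are the diagonal coordinates on $\fa$. Hence
\begin{equation*}
  \Lambda^0=[-2c,2c],\qquad \Lambda^-=[-3-c,-3+c],\qquad \Lambda^+=\emptyset .
\end{equation*}
By Theorem \ref{thm_main}, this set is partially hyperbolic with the splitting \eqref{eq_split} if and only if $c<1$. The case $c=1$ shows that the inequality in (3) must be strict; it appears as a weak inequality in \cite[Rem.~5.2]{DK}.

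\appendix

\section{Appendix: Triangular matrices}

\subsection{Uniform growth rates}

\begin{lemma}\label{lem_uniform}
Let $r\mapsto r_t$ be a continuous flow on a compact space $R$. Let $B(t,r)$ be a continuous family of upper triangular $d\times d$ matrices with $B(t+s,r)=B(s,r_t)B(t,r)$ and diagonal entries $\rme^{a_j(t,r)}$. Suppose that, as $t\to+\infty$,
\begin{equation*}
  \frac1t\max_ra_j(t,r)\to\overline\ell_j\in\R,\qquad \frac1t\min_ra_j(t,r)\to\underline\ell_j\in\R .
\end{equation*}
Then
\begin{equation*}
  \frac1t\max_r\log\|B(t,r)\|\to\max_j\overline\ell_j,\qquad
  \frac1t\min_r\log m(B(t,r))\to\min_j\underline\ell_j .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\ell=\max_j\overline\ell_j$. The Euclidean operator norm dominates each diagonal entry, so the lower limit of the first expression is at least $\ell$.

Given $\ep>0$, fix $T>0$ with $a_j(T,r)\leq(\ell+\ep)T$ for all $j$ and $r$. Let $S=\diag(\delta,\delta^2,\ldots,\delta^d)$. Passing from $B$ to $S^{-1}BS$ multiplies the $(j,k)$-entry by $\delta^{k-j}$. As $\delta\to0$, the matrix $S^{-1}B(T,r)S$ thus tends to the diagonal part of $B(T,r)$, uniformly in $r$. Fix $\delta>0$ so small that its norm is at most $\rme^{(\ell+2\ep)T}$ for all $r$. The cocycle identity gives
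\begin{equation*}
  \|B(nT,r)\|\leq\|S\|\,\|S^{-1}\|\,\rme^{(\ell+2\ep)nT}\quad\mbox{for all } n\geq1,\ r\in R.
\end{equation*}
Since $B$ is bounded on $[0,T]\times R$, the upper limit is at most $\ell+2\ep$. This proves the first assertion.

The second is the first applied to the inverse transpose of $B$. This cocycle has norm $1/m(B)$ and diagonal entries $\rme^{-a_j}$, and it is upper triangular once the basis is reversed.
\end{proof}

\subsection{Individual growth rates}

\begin{lemma}\label{lem_lyap}
Let $(B_n)_{n\geq0}$ be a bounded sequence of upper triangular $d\times d$ matrices with positive diagonal entries. Suppose that the $j$th diagonal entry $P_j(n)$ of $B_{n-1}\cdots B_0$ satisfies $\frac1n\log P_j(n)\to\ell_j\in\R$ for each $j$. Then $\lim_n\frac1n\log|y(n)|$ exists for every nonzero solution of $y(n+1)=B_ny(n)$, and the set of these limits is $\{\ell_1,\ldots,\ell_d\}$.
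\end{lemma}

\begin{proof}
\emph{Step 1}: For each $j$, we construct a solution $y^j$ with coordinates $y^j_k=0$ for $k>j$ and $y^j_j=P_j$, such that $|y^j(n)|\leq\rme^{\ell_jn+o(n)}$.

Let $k<j$, and suppose that the coordinates after the $k$th have been found and obey this bound. The $k$th equation is $y_k^j(n+1)=(B_n)_{kk}\,y_k^j(n)+f(n)$, where $|f(n)|\leq\rme^{\ell_jn+o(n)}$. It is solved by
\begin{equation*}
  y_k^j(n)=P_k(n)\sum_{s=0}^{n-1}\frac{f(s)}{P_k(s+1)}\ \mbox{ if }\ell_k\leq\ell_j,\qquad
  y_k^j(n)=-P_k(n)\sum_{s=n}^{\infty}\frac{f(s)}{P_k(s+1)}\ \mbox{ if }\ell_k>\ell_j .
\end{equation*}
The summands are at most $\rme^{(\ell_j-\ell_k)s+o(s)}$ in absolute value. In both cases, this gives $|y_k^j(n)|\leq\rme^{\ell_jn+o(n)}$.

\emph{Step 2}: The vectors $y^j(0)$ form a basis, so every nonzero solution is of the form $y=\sum_jc_jy^j$. Put $\ell=\max\{\ell_j:c_j\neq0\}$. Then $|y(n)|\leq\rme^{\ell n+o(n)}$. Let $j$ be the largest index with $c_j\neq0$ and $\ell_j=\ell$. In the coordinate
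\begin{equation*}
  y_j(n)=c_jP_j(n)+\sum_{k>j}c_ky^k_j(n),
\end{equation*}
every $k$ with $c_k\neq0$ has $\ell_k<\ell$. Hence $|y_j(n)|=\rme^{\ell n+o(n)}$, and the limit equals $\ell$. Taking $y=y^j$ shows that each $\ell_j$ occurs.
\end{proof}

\end{document}
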